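\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{notation}{Notations}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\bool}{\mathrm{Bool}}
\newcommand{\boolmax}{\bool_{\mathrm{max}}}
\newcommand{\parti}{\mathrm{Part}}
\newcommand{\un}[1]{{\cup}#1}

\begin{document}

\title{A short construction of the double bialgebras\\ of boolean functions}
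\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foissy proved that contractions do not make the whole species of boolean functions a
double bialgebra, that there is a greatest subspecies on which they do, and that they
do on rigid functions, which include hypergraphs and matroids. A chromatic polynomial
follows. We give a short proof of this theorem, based on a single property: a union of
disjoint connected sets is connected if, and only if, its contraction is indecomposable.
One implication always holds, and the other is exactly what the axioms require.
This property also describes the greatest subspecies without recursion.
\end{abstract}

\noindent\textbf{\textit{AMS classification.}} 16T05 16T30 05B35 05C65

\tableofcontents

\section*{Introduction}

A double bialgebra is an algebra with two coproducts, the second of which coacts on the
first. In combinatorial examples, such as rooted trees \cite{CEM}, graphs \cite{FoSpecies}
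or hypergraphs \cite{FoHyper}, the first coproduct cuts an object in two and the second
one contracts connected pieces of it. In order to include matroids, Foissy \cite{FoBool}
considers boolean functions: maps $f:\calP(X)\longrightarrow\Z$, with $X$ finite and
$f(\emptyset)=0$. Their product is the direct sum, as in \cite{AA}, and their first
coproduct is given by restrictions. The second one is sought in the form
\[\delta^\calE(f)=\sum_{\pi\in\calE(f)}f/\pi\otimes f|\pi,\]
where $\calE(f)$ is a set of partitions of $X$. There are two natural candidates, the
weak partitions $\calE^W(f)$ and the strong ones $\calE^S(f)$ (Definition \ref{defWS}).
The main theorem of \cite{FoBool}, which we prove again here, has four parts.
\begin{enumerate}
\item On a subspecies where it is defined, $\delta^\calE$ satisfies all the axioms if,
and only if, $\calE=\calE^W=\calE^S$ on this subspecies, which is then called convenient
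(Theorem \ref{theomain}).
\item There is a greatest convenient subspecies $\boolmax$, and it is not the whole
species (Corollary \ref{cormax}).
\item Rigid functions form a convenient subspecies, and so do hyper-rigid ones.
The functions attached to hypergraphs and to matroids are rigid
(Propositions \ref{proprigid} and \ref{propsub}).
\item The double bialgebra of a convenient subspecies has a unique morphism to $\K[T]$.
It counts colourings, extends the chromatic polynomial and gives the antipode
(Theorem \ref{theopoly}).
\end{enumerate}

In \cite{FoBool}, each axiom is first translated into a condition on $\calE$. The two
candidates are then studied in turn, through inequalities between numbers of components:
$\calE^W$ gives the compatibility of the coproducts, and $\calE^S$ the coassociativity
and the counit. The species $\boolmax$ is defined by recursion, its maximality is a second
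induction, and its stability under products goes through an auxiliary species.
Matroids require an appendix on bases.

We start instead from the answer. Call $U\subseteq X$ connected if $f_{\mid U}$ is
indecomposable, and call $f$ \emph{faithful} if $f/\pi$ is indecomposable whenever $\pi$
is a partition of a connected set into connected sets. Coassociativity, applied to a
partition with one block, says precisely that $f$ is faithful. Conversely, for a faithful
function, connectedness can be read before or after contraction, and this gives the
coassociativity and the counit directly for $\calE^W$. So $\boolmax$ is the species of
faithful functions. The coproduct attached to $\calE^S$, the inequalities, the recursion
and the matroid bases are no longer needed, and no result of \cite{FoBool} is assumed.\\

Several ingredients are known. The model is the case of graphs and hypergraphs
\cite{Schmitt,FoSpecies,FoHyper}, where the analogue of faithfulness is automatic.
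Lemma \ref{lemlift} is a form of \cite[Lemma 4.1]{FoBool}, and its direct argument occurs
inside the proof of \cite[Proposition 5.6]{FoBool}; both come after the construction
there, whereas we make it the starting point. The reduction to one block in
Theorem \ref{theomain} is adapted from \cite[Proposition 3.19]{FoBool}, and our use of
rigidity from \cite[Lemmas 4.11--4.13]{FoBool}. The decomposition into components and the
argument on submodular functions are classical, see \cite[Section 2.2]{FM} and
\cite[Proposition 4.3]{Bach}. The convolution argument of the last section is
Foissy's \cite{FoAntipode}.

Let us also mention two related directions. Fl\o ystad and Manchon \cite{FM,FM2} obtain a
different cointeraction for submodular functions, from faces of generalized permutahedra.
Foissy's recent memoir \cite{FoCTB} develops a general theory of combinatorial twisted
double bialgebras, in which connectedness systems appear in the cocommutative case.
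This point of view is close to ours; we do not use it, and the step-by-step comparison
above is with \cite{FoBool} only.\\

Definitions are recalled in the first section. The second one introduces faithful
functions, and the third one proves parts 1 and 2. Parts 3 and 4 are the objects of the
last two sections.

\begin{notation}\begin{enumerate}
\item The base field $\K$ has characteristic zero, and $[n]=\{1,\ldots,n\}$.
\item If $\pi$ is a set of sets, $\un{\pi}$ is the union of its elements.
\item We use partitions rather than equivalences. The partitions of a finite set $X$ form
the set $\parti(X)$. The partition $\hat 0$ into singletons is identified with $X$.
\item We write $\pi\leq\rho$ if $\pi$ refines $\rho$. Then the sets
$\{Z\in\pi\mid Z\subseteq Y\}$, for $Y\in\rho$, form a partition $\rho/\pi$ of the set
$\pi$, whose blocks are identified with those of $\rho$.
\end{enumerate}\end{notation}

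\section{Reminders}

\subsection{Operations on boolean functions}

Let $\bool(X)$ be the set of boolean functions on $X$, and $1$ the element of
$\bool(\emptyset)$. The restriction of $f$ to the subsets of $U\subseteq X$ is
$f_{\mid U}$. For $f\in\bool(X)$, $g\in\bool(Y)$ and $h\in\bool(X\sqcup Y)$, put
\[fg(A)=f(A\cap X)+g(A\cap Y),\qquad \Delta_{X,Y}(h)=h_{\mid X}\otimes h_{\mid Y}.\]
This product, written $\star_1$ in \cite{FoBool}, is associative and commutative, and
\begin{equation}\label{eqres}
(fg)_{\mid U}=f_{\mid U\cap X}\,g_{\mid U\cap Y}.
\end{equation}
So the linearization of $\bool$ is a twisted bialgebra, that is, a bialgebra in species
\cite{AM}. Note that the factors of a product are restrictions of it.

\begin{remark}
The same holds for the deformed products
$q_1^{|A\cap Y|}f(A\cap X)+q_2^{|A\cap X|}g(A\cap Y)$ of \cite{FoBool}. They satisfy
(\ref{eqres}), and both bracketings of a triple product give the coefficients
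$q_1^{b+c}$, $q_1^cq_2^a$, $q_2^{a+b}$, where $A$ meets the three ground sets in $a,b,c$
elements. They are not involved in the second coproduct.
\end{remark}

Let $f\in\bool(X)$ and let $\pi$ be a set of disjoint nonempty subsets of $X$, which need
not cover $X$. We define $f/\pi\in\bool(\pi)$ and $f|\pi\in\bool(\un\pi)$ by
\[(f/\pi)(I)=f(\un I)\quad\mbox{for }I\subseteq\pi,\qquad\qquad
f|\pi=\prod_{Y\in\pi}f_{\mid Y}.\]
In particular, $(f/\pi)_{\mid I}=f/I$. The function $f$ is \emph{modular} if
$f=f|\hat 0$, that is, if $f(A)=\sum_{x\in A}f(\{x\})$ for all $A$. It is
\emph{indecomposable} if $X\neq\emptyset$ and $f$ is not a product of two functions on
nonempty sets.

\subsection{Axioms for the second coproduct}

\begin{defi}
A frame $(\calB,\calE)$ consists of a set subspecies $\calB$ of $\bool$, containing $1$
and stable under products and restrictions, and of sets $\calE(f)\subseteq\parti(X)$ for
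$f\in\calB(X)$, compatible with bijections, such that $f/\pi\in\calB(\pi)$ whenever
$\pi\in\calE(f)$. On the linearization of $\calB$, we then put
\[\delta_\pi(f)=\begin{cases}
f/\pi\otimes f|\pi&\mbox{if }\pi\in\calE(f),\\ 0&\mbox{otherwise.}\end{cases}\]
\end{defi}

These maps form a \emph{contraction-restriction coproduct} \cite{FoSpecies,FoBool} if the
following axioms hold.
\begin{itemize}
\item \emph{Product.} $\delta_\emptyset(1)=1\otimes1$. For $f\in\calB(X)$, $g\in\calB(Y)$,
$\pi\in\parti(X)$ and $\rho\in\parti(Y)$, we have
$\delta_{\pi\sqcup\rho}(fg)=\delta_\pi(f)\delta_\rho(g)$. Moreover, $\delta_\sigma(fg)=0$
if a block of $\sigma$ meets both $X$ and $Y$.
\item \emph{Cointeraction.} For $\pi\in\parti(X)$ and $\rho\in\parti(Y)$,
\[(\Delta_{\pi,\rho}\otimes\id)\circ\delta_{\pi\sqcup\rho}
=m_{1,3,24}\circ(\delta_\pi\otimes\delta_\rho)\circ\Delta_{X,Y},\]
where $m_{1,3,24}(a\otimes b\otimes c\otimes d)=a\otimes c\otimes bd$.
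\item \emph{Coassociativity.} For $\pi,\rho\in\parti(X)$, the map
$(\id\otimes\delta_\pi)\circ\delta_\rho$ is $(\delta_{\rho/\pi}\otimes\id)\circ\delta_\pi$
if $\pi\leq\rho$, and $0$ otherwise.
\item \emph{Counit.} There are linear forms $\epsilon$ such that
$\sum_\pi(\epsilon\otimes\id)\circ\delta_\pi=\id$, and such that
$(\id\otimes\epsilon)\circ\delta_\pi$ is $\id$ if $\pi=\hat0$, and $0$ otherwise.
\end{itemize}
The compatibility with the counit $\varepsilon_\Delta$ of $\Delta$ reduces here to
$\delta_\emptyset(1)=1\otimes 1$.

Let $\calH_\calB$ be the space with basis the isomorphism classes of elements of $\calB$;
a function and its class will have the same name. Put $\Delta=\sum\Delta_{X,Y}$ and
$\delta=\sum\delta_\pi$. Summing the axioms over all partitions shows that $\calH_\calB$
is a \emph{double bialgebra} \cite{FoSpecies}: it is a bialgebra for $\Delta$ and for
$\delta$, and
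\begin{equation}\label{eqdouble}
(\Delta\otimes\id)\circ\delta=m_{1,3,24}\circ(\delta\otimes\delta)\circ\Delta,\qquad
(\varepsilon_\Delta\otimes\id)\circ\delta(x)=\varepsilon_\Delta(x)1.
\end{equation}
The algebra $\K[T]$ is a double bialgebra too, with $\Delta(P)=P(T+T')$ and
$\delta(P)=P(TT')$. Its counits are the evaluations at $0$ and at $1$.

\section{Connectedness and contractions}

\subsection{Connected sets}

\begin{defi}
Let $f\in\bool(X)$. A subset $U$ of $X$ is $f$-connected if $f_{\mid U}$ is
indecomposable. A packing of $f$ is a set of pairwise disjoint $f$-connected sets.
\end{defi}

By (\ref{eqres}), a set which meets two factors of a product is not connected. Hence:
\begin{equation}\label{eqconn}
\mbox{\emph{The connected sets of a product are the connected sets of its factors.}}
\end{equation}
Choose $\kappa\in\parti(X)$ such that $f=f|\kappa$, with as many blocks as possible. Its
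blocks are connected. By (\ref{eqconn}), any partition into connected sets such that
$f=f|\kappa$ consists of the maximal $f$-connected sets, so it is unique. We denote it by
$\kappa(f)$ and call its blocks the \emph{components} of $f$. In particular, $f$ is
modular if, and only if, all its connected sets are singletons.

\begin{defi}\label{defWS} \cite{FoBool}
For $f\in\bool(X)$, the weak and the strong partitions are given by
\begin{align*}
\calE^W(f)&=\{\pi\in\parti(X)\mid\mbox{all the blocks of $\pi$ are $f$-connected}\},\\
\calE^S(f)&=\{\pi\in\calE^W(f)\mid\mbox{$f/\pi$ has as many components as $f$}\}.
\end{align*}
A subspecies $\calB$ is convenient if $(\calB,\calE^W)$ is a frame and $\calE^W=\calE^S$
on $\calB$.
\end{defi}

\subsection{Faithful boolean functions}

\begin{lemma}\label{lemlift}
Let $\pi$ be a packing of $f$. If $f/\pi$ is indecomposable, then $\un\pi$ is
$f$-connected.
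\end{lemma}

\begin{proof}
Suppose that $f_{\mid\un\pi}=f_{\mid A}f_{\mid B}$, with $A,B$ nonempty. By
(\ref{eqconn}), each element of $\pi$ lies in $A$ or in $B$. So $\pi=I\sqcup J$, with
$\un I=A$ and $\un J=B$, and $f/\pi=(f/I)(f/J)$ is decomposable.
\end{proof}

\begin{defi}
A boolean function $f$ is faithful if the converse holds: $f/\pi$ is indecomposable for
every packing $\pi$ of $f$ whose union is $f$-connected.
\end{defi}

Any subset of a packing is a packing. Therefore, if $f$ is faithful, $\pi\in\calE^W(f)$
and $I\subseteq\pi$,
\begin{equation}\label{eqkey}
I\mbox{ is $(f/\pi)$-connected}\quad\Longleftrightarrow\quad
\un I\mbox{ is $f$-connected}.
\end{equation}

\begin{example}\label{exbad}
On $[3]$, let $f(A)=1$ if $|A|\geq2$, and $f(A)=0$ otherwise. All the pairs are connected,
so $[3]$ is connected by (\ref{eqconn}). As $f([3])=f(\{1,2\})+f(\{3\})$, the contraction
by the packing $\{\{1,2\},\{3\}\}$ is decomposable: $f$ is not faithful.
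\end{example}

\begin{lemma}\label{lemstable}
Faithful functions, with the family $\calE^W$, form a frame.
\end{lemma}

\begin{proof}
Faithfulness is a condition on each of the functions $f_{\mid U}$, with $U$ connected.
So it holds for $1$, and passes to restrictions and, by (\ref{eqconn}), to products.
Let $f$ be faithful, $\pi\in\calE^W(f)$, and let $\sigma$ be a packing of $f/\pi$ with
connected union. By Lemma \ref{lemlift}, applied to each $I\in\sigma$ and to $\un\sigma$,
the set $\rho=\{\un I\mid I\in\sigma\}$ is a packing of $f$ with connected union.
So $(f/\pi)/\sigma$, which is isomorphic to $f/\rho$, is indecomposable.
\end{proof}

\section{Convenient subspecies}

\begin{theo}\label{theomain}
For a frame $(\calB,\calE)$, the following are equivalent:
\begin{enumerate}
\item The maps $\delta_\pi$ form a contraction-restriction coproduct.
\item $\calE=\calE^W$ on $\calB$, and every element of $\calB$ is faithful.
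\item $\calE=\calE^W=\calE^S$ on $\calB$.
\end{enumerate}
In this case $\calH_\calB$ is a double bialgebra, and the counit of $\delta$ is the
character $\epsilon$ which sends modular functions to $1$ and the other ones to $0$.
\end{theo}

\begin{proof}
$1.\Longrightarrow2$. The product axiom gives $\calE(1)=\calE^W(1)$. Let $f\in\calB(X)$,
with $X\neq\emptyset$. If $f$ is decomposable, the same axiom gives
$\{X\}\notin\calE(f)$. If $f$ is indecomposable, the relation
$\sum_{\pi\in\calE(f)}\epsilon(f/\pi)\,f|\pi=f$ provides $\pi\in\calE(f)$ with $f|\pi=f$,
and this forces $\pi=\{X\}$. So
\[\{X\}\in\calE(f)\quad\Longleftrightarrow\quad f\mbox{ is indecomposable}.\]
The two sides of the cointeraction axiom vanish together: $\pi\sqcup\rho\in\calE(f)$ if,
and only if, $\pi\in\calE(f_{\mid\un\pi})$ and $\rho\in\calE(f_{\mid\un\rho})$. So
membership in $\calE(f)$ can be tested one block at a time, and $\calE=\calE^W$.

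Now let $\pi$ be a packing of $f$ with connected union $U$. By coassociativity,
\[\delta_{\{\pi\}}(f/\pi)\otimes f|\pi
=(\id\otimes\delta_\pi)\circ\delta_{\{U\}}(f_{\mid U})
=f/\{U\}\otimes f/\pi\otimes f|\pi\neq0.\]
Hence $\{\pi\}\in\calE(f/\pi)$, that is, $f/\pi$ is indecomposable. So $f$ is faithful.\\

$2.\Longrightarrow1$. \emph{Product.} By (\ref{eqconn}), the weak partitions of $fg$ are
the $\pi\sqcup\rho$ with $\pi\in\calE^W(f)$ and $\rho\in\calE^W(g)$. By definition,
$(fg)/(\pi\sqcup\rho)=(f/\pi)(g/\rho)$, $(fg)|(\pi\sqcup\rho)=(f|\pi)(g|\rho)$, and
$\delta_\emptyset(1)=1\otimes1$.

\emph{Cointeraction.} Both sides send $f$ to
$f/\pi\otimes f/\rho\otimes f|(\pi\sqcup\rho)$ if all the blocks of $\pi$ and $\rho$ are
$f$-connected, and to $0$ otherwise.

\emph{Coassociativity.} The element $(\id\otimes\delta_\pi)\circ\delta_\rho(f)$ is nonzero
exactly when $\rho\in\calE^W(f)$ and $\pi\in\calE^W(f|\rho)$. By (\ref{eqconn}), this
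means that $\pi\leq\rho$ and $\pi,\rho\in\calE^W(f)$. For $\pi\leq\rho$, the element
$(\delta_{\rho/\pi}\otimes\id)\circ\delta_\pi(f)$ is nonzero exactly when
$\pi\in\calE^W(f)$ and $\rho/\pi\in\calE^W(f/\pi)$. By (\ref{eqkey}), this is the same
condition. When it holds, both elements are $f/\rho\otimes h\otimes f|\pi$, where
$h(I)=\sum_{Y\in\rho}f(Y\cap(\un I))$ for $I\subseteq\pi$.

\emph{Counit.} Take $\epsilon$ as in the statement; it is multiplicative by
(\ref{eqconn}). Let $\pi\in\calE^W(f)$. The components of $f|\pi$ are the blocks of $\pi$,
so $f|\pi$ is modular exactly when $\pi=\hat0$, and then $f/\pi=f$. By (\ref{eqkey}),
$f/\pi$ is modular exactly when no union of two or more blocks of $\pi$ is $f$-connected.
As $\pi\leq\kappa(f)$, this means that $\pi=\kappa(f)$, and then $f|\pi=f$. These are the
two counit relations.\\

$2.\Longrightarrow3$. If $\pi\in\calE^W(f)$, then $f/\pi=\prod_{I\in\kappa(f)/\pi}f/I$.
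There is one factor for each component of $f$, and it is indecomposable as $f$ is
faithful. So $\pi\in\calE^S(f)$.

$3.\Longrightarrow2$. A packing $\pi$ of $f$ with connected union $U$ belongs to
$\calE^W(f_{\mid U})=\calE^S(f_{\mid U})$, so $f/\pi$ has one component.
\end{proof}

\begin{cor}\label{cormax}
Faithful functions form a convenient subspecies $\boolmax$, which contains all the
convenient subspecies. No family $\calE$ gives a contraction-restriction coproduct on the
whole of $\bool$.
\end{cor}

\begin{proof}
Combine Theorem \ref{theomain} with Lemma \ref{lemstable} for the first assertion, and
with Example \ref{exbad} for the second.
\end{proof}

\section{Rigid boolean functions}

\subsection{Two convenient subspecies}

\begin{defi}\cite[Definitions 4.5 and 4.6]{FoBool}
Consider the pairs of disjoint nonempty sets $A,B$, contained in the same component of
$f$, such that $f(A\sqcup B)=f(A)+f(B)$. The function $f$ is rigid if
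$f_{\mid A\sqcup B}=f_{\mid A}f_{\mid B}$ for every such pair, and hyper-rigid if there is
no such pair.
\end{defi}

\begin{prop}\label{proprigid}
Rigid functions form a convenient subspecies, and so do hyper-rigid functions.
\end{prop}

\begin{proof}
In the definition, ``component'' may be replaced by ``connected set''. So both properties
are conditions on each $f_{\mid U}$, with $U$ connected: they hold for $1$, and pass to
restrictions and products. Let $\pi\in\calE^W(f)$, and let $I,J$ be a pair as in the
definition for $f/\pi$. By Lemma \ref{lemlift}, $\un I,\un J$ is such a pair for $f$. If
$f$ is hyper-rigid, this cannot happen. If $f$ is rigid, its restriction to
$\un{(I\sqcup J)}$ is $f_{\mid\un I}f_{\mid\un J}$, whence $f/(I\sqcup J)=(f/I)(f/J)$.
So both subspecies, with $\calE^W$, are frames.

Hyper-rigid functions are rigid, so by Theorem \ref{theomain} it is enough to see that a
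rigid $f$ is faithful. Let $\pi$ be a packing with connected union $U$. If
$f/\pi=(f/I)(f/J)$, with $I,J$ nonempty, then $f(U)=f(\un I)+f(\un J)$. Rigidity gives
$f_{\mid U}=f_{\mid\un I}f_{\mid\un J}$, a contradiction.
\end{proof}

\subsection{Hypergraphs and matroids}

Recall that $f$ is \emph{submodular} if $f(A\cup B)+f(A\cap B)\leq f(A)+f(B)$ for all
$A,B$, and \emph{supermodular} if the reverse inequality always holds. The rank function
of a matroid is submodular by definition. If $H$ is a hypergraph on $X$, that is, a set of
nonempty subsets of $X$, let $\gamma(H)(A)$ be the number of hyperedges contained in $A$.
A hyperedge contained in $A$ or in $B$ is contained in $A\cup B$, and one contained in
both is also contained in $A\cap B$; so $\gamma(H)$ is supermodular.

\begin{prop}\label{propsub}
Submodular and supermodular boolean functions are rigid. In particular, rank functions of
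matroids and the functions $\gamma(H)$ are rigid.
\end{prop}

\begin{proof}
For disjoint $A,B$, put $d(A,B)=f(A)+f(B)-f(A\sqcup B)$. Let $A'\subseteq A$ and
$B'\subseteq B$. Submodularity, applied to $A$ and $A'\sqcup B$, reads
$d(A',B)\leq d(A,B)$. As $d$ is symmetric, it increases in both variables, and
\[0=d(\emptyset,\emptyset)\leq d(A',B')\leq d(A,B).\]
So $d(A,B)=0$ implies $f_{\mid A\sqcup B}=f_{\mid A}f_{\mid B}$. In the supermodular case,
all the inequalities are reversed.
\end{proof}

\section{The polynomial invariant}

\begin{theo}\label{theopoly}
Let $\calB$ be a convenient subspecies. There is a unique double bialgebra morphism
$\Phi:\calH_\calB\longrightarrow\K[T]$. For $f\in\calB(X)$ and $n\in\N$, $\Phi(f)(n)$
counts the maps $c:X\longrightarrow[n]$ such that $f$ is modular on each fibre of $c$.
The bialgebra $(\calH_\calB,\Delta)$ has the antipode
\[S(f)=\sum_{\pi\in\calE^W(f)}\Phi(f/\pi)(-1)\;f|\pi.\]
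\end{theo}

\begin{proof}
Let $*$ be the convolution attached to $\Delta$. The number of maps in the statement is
$\epsilon^{*n}(f)$. Sorting them by their nonempty fibres, we see that it is the value at
$n$ of
\[\Phi(f)=\sum_{\substack{\pi\in\parti(X),\\ f|\pi\text{ modular}}}
T(T-1)\cdots(T-|\pi|+1).\]
The $\epsilon^{*n}$ are characters and $\epsilon^{*n}*\epsilon^{*k}=\epsilon^{*(n+k)}$.
As polynomials are determined by their values on $\N$, $\Phi$ is a bialgebra morphism for
$\Delta$, and $\Phi(\cdot)(-1)$ is the convolution inverse of $\Phi(\cdot)(1)=\epsilon$.
Any double bialgebra morphism $\Psi$ satisfies $\Psi(\cdot)(1)=\epsilon$, hence
$\Psi(\cdot)(n)=\epsilon^{*n}$ for all $n\in\N$, and so $\Psi=\Phi$.

By (\ref{eqdouble}), the map $\lambda\longmapsto(\lambda\otimes\id)\circ\delta$, from
linear forms to endomorphisms of $\calH_\calB$, preserves convolution products and units.
It sends $\epsilon$ to $\id$, so
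\[(\epsilon^{*n}\otimes\id)\circ\delta=\id^{*n}\qquad\mbox{for all }n\in\Z.\]
For $n=-1$, this is the formula for $S$. For $n,k\in\N$, composing with the character
$\epsilon^{*k}$ gives $(\epsilon^{*n}\otimes\epsilon^{*k})\circ\delta=\epsilon^{*nk}$,
that is, $(\Phi\otimes\Phi)\circ\delta=\delta\circ\Phi$.
\end{proof}

\begin{example}
For a hypergraph $H$, the difference $\gamma(H)(A)-\sum_{x\in A}\gamma(H)(\{x\})$ counts
the hyperedges of size at least $2$ inside $A$. So $\Phi(\gamma(H))(n)$ counts the
$n$-colourings in which none of these hyperedges is monochromatic: $\Phi(\gamma(H))$ is
the chromatic polynomial of $H$, and the usual one if $H$ is a graph. For a matroid,
$\Phi$ counts the colourings whose fibres are independent once loops are removed.
\end{example}

\begin{remark}
A complement to the main theorem, \cite[Proposition 5.6]{FoBool}, states that
\[\Phi(f)(TT')=\sum_{\pi\in\calE^W(f)}\Phi(f/\pi)(T)\,\Phi(f|\pi)(T')\]
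as soon as $\calE^W(f)=\calE^S(f)$ for the single function $f$, with $\Phi$ defined by the
formula above. We have left it out because it fails in this generality. On $[4]$, take
$f(A)=\binom{|A|}{2}$, except that $f([3])=1$. All nonempty sets are connected. In any
partition $\pi$, if $Y$ is the block of $4$ and $Z$ is another block, then
$f(Y\sqcup Z)>f(Y)+f(Z)$. So $f/\pi$ is indecomposable, and $\calE^W(f)=\calE^S(f)$.
At $T=T'=2$, the left side is $4!=24$. On the right, all the terms are nonnegative, the
three partitions into pairs contribute $8$ each, and the term of
$\{\{1,2\},\{3\},\{4\}\}$ is positive. The obstruction is that $f_{\mid[3]}$ is the
function of Example \ref{exbad}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} M. Aguiar and F. Ardila, \emph{Hopf monoids and generalized permutahedra},
arXiv:1709.07504.

\bibitem{AM} M. Aguiar and S. Mahajan, \emph{Monoidal functors, species and Hopf
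algebras}, CRM Monograph Series, vol. 29, American Mathematical Society, 2010.

\bibitem{Bach} F. Bach, \emph{Learning with submodular functions: a convex optimization
perspective}, arXiv:1111.6453.

\bibitem{CEM} D. Calaque, K. Ebrahimi-Fard and D. Manchon, \emph{Two interacting Hopf
algebras of trees}, Adv. in Appl. Math. \textbf{47} (2011), 282--308.

\bibitem{FM} G. Fl\o ystad and D. Manchon, \emph{Submodular functions, generalized
permutahedra, conforming preorders, and cointeracting bialgebras}, arXiv:2409.08200.

\bibitem{FM2} G. Fl\o ystad and D. Manchon, \emph{Extended generalized permutahedra, and
cointeracting bialgebras}, arXiv:2607.10683.

\bibitem{FoAntipode} L. Foissy, \emph{Bialgebras in cointeraction, the antipode and the
eulerian idempotent}, arXiv:2201.11974.

\bibitem{FoSpecies} L. Foissy, \emph{Contractions and extractions on twisted bialgebras
and coloured Fock functors}, arXiv:2301.09447.

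\bibitem{FoHyper} L. Foissy, \emph{Hopf algebraic structures on hypergraphs and
multi-complexes}, arXiv:2304.00810.

\bibitem{FoBool} L. Foissy, \emph{Bialgebraic structures on boolean functions},
arXiv:2601.13773.

\bibitem{FoCTB} L. Foissy, \emph{Combinatorial twisted bialgebras and combinatorial
twisted double bialgebras}, arXiv:2610.06256.

\bibitem{Schmitt} W. R. Schmitt, \emph{Incidence Hopf algebras}, J. Pure Appl. Algebra
\textbf{96} (1994), 299--330.

\end{thebibliography}

\end{document}
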